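# The compactified Jacobian and the symmetry of the diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\bar J$ be the compactified Jacobian of a family of integral curves whose only singularities are ordinary nodes and cusps. Esteves and Kleiman proved that the autoduality isomorphism $\operatorname{Pic}^0_{\bar J}\to J$ extends to an isomorphism of compactifications $\operatorname{Pic}^-_{\bar J}\to\bar J$. We give a short proof, valid over any locally Noetherian base. We define the inverse map by a tensor product of pullbacks of the universal sheaf. This product is flat with torsion-free fibers because the ideal of the diagonal is symmetric.

## 1. Introduction

Fix an integral projective curve $C$ over an algebraically closed field, and suppose that its singularities are double points. Its Jacobian $J$ is dense in the moduli space $\bar J$ of torsion-free sheaves of rank 1 and degree 0. An invertible sheaf $\mathcal L$ of degree 1 yields an Abel map $A\colon C\to\bar J$, which sends $P$ to $\mathcal M_P\otimes\mathcal L$, where $\mathcal M_P$ is the ideal of $P$. Esteves, Gagné, and Kleiman [6] proved that pullback along $A$ is an isomorphism
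$$\alpha\colon \operatorname{Pic}^0_{\bar J}\to J.$$

The source of $\alpha$ has a compactification too, namely its closure $\operatorname{Pic}^-_{\bar J}$ in the moduli space $\operatorname{Pic}^=_{\bar J}$ of torsion-free rank-1 sheaves on $\bar J$. The main theorem of Esteves and Kleiman [7, Thm. (4.1)] says that, for ordinary nodes and cusps, $\alpha$ extends to an isomorphism $\operatorname{Pic}^-_{\bar J}\to\bar J$. It holds in families and in every characteristic. Their proof first extends $\alpha$ to a map. It then builds the inverse by resolving the multiplication of $\bar J$ with flag schemes, and computes a direct image by a nested induction.

Later, Arinkin [3, Thm. B] treated all planar singularities in characteristic 0, using Haiman's theorem on the isospectral Hilbert scheme. Melo, Rapagnetta, and Viviani [9, Thm. B] also allowed any characteristic greater than the arithmetic genus. For double points, Haiman's theorem can be avoided [3, §4.3], but the construction still involves flag schemes, anti-invariants of a symmetric group, and Cohen–Macaulay extension. For stable curves in characteristic 0, Bae, Molcho, and Pixton [4] obtained Arinkin's sheaf as a direct image from a logarithmic modification.

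The theorem of Esteves and Kleiman needs none of these tools, nor even the determinant of cohomology. The proof given here runs as follows.

Take $\mathcal L=\mathcal O_C(\sigma)$ with $\sigma$ a smooth point, and let $\mathcal I$ be the universal sheaf on $C\times\bar J$ that is trivial along $\sigma$. For $Q\in C$, let $\mathcal I_Q$ be its restriction to $\{Q\}\times\bar J$. If $C$ has only nodes and cusps, then each point of $\bar J$ has the form
$$\mathcal F=A(Q_1)\otimes\cdots\otimes A(Q_m)\otimes\mathcal N,$$
with the $Q_i$ distinct and $\mathcal N\in J$. The tuples $(Q_1,\dots,Q_m,\mathcal N)$ form a smooth covering $W$ of $\bar J$. To such a tuple, assign the sheaf
$$\mathcal T:=\mathcal I_{Q_1}\otimes\cdots\otimes\mathcal I_{Q_m}\otimes\alpha^{-1}(\mathcal N)\quad\text{on }\bar J.$$

The pullback of $\mathcal I$ to $C\times C$ is a twist of the ideal of the diagonal, and it is symmetric. Two facts follow. First, $A^*\mathcal T=\mathcal F$. Second, on the part of $W$ with $n$ points, the pullback of $\mathcal T$ is the external power $\mathcal F^{\boxtimes n}$, up to an invertible factor. By the second fact, $\mathcal T$ is torsion-free and varies flatly, so it defines a map $W\to\operatorname{Pic}^=_{\bar J}$. By the first, this map descends to a closed embedding of $\bar J$ that extends $\alpha^{-1}$.

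Several ingredients come from earlier work. A covering like $W$, descent along it, and the test for flatness on $W\times W$ all occur in [7]. There, a product of ideals of diagonals is the outcome of the hard computation [7, Lem. (3.3)]. The smoothness of the covering is essentially a case of [5, Cor. 2.6]; we include a proof, which likewise uses the infinitesimal criterion. The product of the $\mathcal I_{Q_i}$ is the familiar formula for the Poincaré bundle when the $Q_i$ are smooth points. Up to conventions, it is also what Arinkin's formula [3, (4.1)] becomes for distinct points. The use of $A^*$ to detect an embedding goes back to [6]. Our contribution is to take this product as the definition and let symmetry do the rest. The hard computation then becomes an exchange of two indices, and there is no need to extend $\alpha$ beforehand.

The plan is this. Section 2 fixes the setting and constructs the covering. It ends with a short proof of the other theorem of [7], that $\alpha$ extends to a map for arbitrary double points; that result is not used afterward. Section 3 treats $\mathcal T$, and Section 4 proves the main theorem. Throughout, schemes are locally Noetherian, and products are taken over the base $S$ unless otherwise indicated.

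## 2. Abel maps

**(2.1)** *Torsion-free sheaves.* Call $X/T$ an *integral family* if it is flat and of finite type, with geometrically integral fibers. A coherent sheaf $\mathcal F$ on $X$ is *torsion-free rank-1 on $X/T$* if it is $T$-flat and its fibers are torsion-free of generic rank 1. The condition on the fibers means that they are locally isomorphic to nonzero ideals. This property survives base change and tensor product with an invertible sheaf. We need two more elementary facts.

(a) *Let $f_i\colon Y_i\to X$ be flat $T$-maps of integral families. If $\mathcal F$ is torsion-free rank-1, then so is each $f_i^*\mathcal F$. The converse holds if the images of the $f_i$ cover $X$.*

Indeed, if $f_i(y)=x$, then $\mathcal O_x\to\mathcal O_y$ is faithfully flat. So $\mathcal F_x$ is $T$-flat if and only if $\mathcal F_x\otimes\mathcal O_y$ is. Now pass to a fiber, where $\mathcal O_x\to\mathcal O_y$ is a faithfully flat inclusion of domains. A nonzero ideal pulls back to a nonzero ideal. Conversely, $\mathcal F_x$ embeds in $\mathcal F_x\otimes\mathcal O_y$, and the two have the same rank.

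(b) *If $\mathcal F$ is torsion-free rank-1 on $X/T$, then so is $\mathcal F^{\boxtimes n}$ on $(X\times_T\cdots\times_TX)/T$.*

Indeed, a tensor product of flat modules is flat. And over a field, a tensor product of nonzero ideals is a nonzero ideal of the tensor product of the rings.

**(2.2)** *The moduli schemes.* Let $X/S$ be a projective integral family. The functor of torsion-free rank-1 sheaves on $X\times T/T$, sheafified in the étale topology, is represented by a separated $S$-scheme $\operatorname{Pic}^=_{X/S}$, which contains $\operatorname{Pic}_{X/S}$ as an open subscheme. If the smooth locus of $X/S$ has a section, then the $T$-points are exactly these sheaves, taken modulo tensor product with invertible sheaves from $T$. See [2, Thms. (3.1) and (3.4)].

From now on, let $C/S$ be a projective integral family of curves whose geometric fibers have only double points as singularities. These curves are locally planar, so Gorenstein. Let $\bar J\subset\operatorname{Pic}^=_{C/S}$ and $J\subset\operatorname{Pic}_{C/S}$ be the parts of degree 0. Then $J/S$ is smooth, and $\bar J/S$ is a projective integral family [1, (9)]. So the preceding paragraph applies to $\bar J/S$, whose smooth locus contains the zero section.

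The open subscheme $J$ contains the generic point of each fiber of $\bar J/S$. By flatness, it therefore contains all the associated points of $\bar J$; that is, it is schematically dense. Recall that schematic density is preserved by flat pullback, and that two $S$-maps into a separated $S$-scheme are equal if they agree on a schematically dense open subscheme.

**(2.3)** *Autoduality.* Let $\mathcal X$ be the ideal of the diagonal of $C\times C$. Given an invertible sheaf $\mathcal L$ of degree 1 on $C/S$, view $\mathcal X\otimes p_1^*\mathcal L$ as a family over the second factor. It defines the Abel map $A_{\mathcal L}\colon C\to\bar J$.

Let $U:=\operatorname{Pic}^0_{\bar J/S}$ be the union of the identity components of the fibers of $\operatorname{Pic}_{\bar J/S}$. By [6, Thm. 2.1], $U$ is equal to the open subgroup scheme $\operatorname{Pic}^\tau_{\bar J/S}$, and there is an isomorphism
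$$\alpha\colon U\xrightarrow{\ \sim\ }J$$
that commutes with base change and is equal to $A_{\mathcal L}^*$ for every $\mathcal L$. It exists even when no $\mathcal L$ does, and is called the *autoduality isomorphism*. Set $\beta:=\alpha^{-1}$.

Let $\bar U:=\operatorname{Pic}^-_{\bar J/S}$ be the schematic closure of $U$ in $\operatorname{Pic}^=_{\bar J/S}$. Since $\bar J/S$ is separated, $\alpha$ has at most one extension $\bar U\to\bar J$.

The results quoted in (2.2) and (2.3) form the setting in which the main theorem is stated. We quote nothing else about compactified Jacobians.

**(2.4)** *The covering.* Let $C_0$ be the smooth locus of $C/S$. Assume that $C_0/S$ has a section $\sigma$, as it does after passing to an étale covering of $S$ [8, 17.16.3]. Set $\mathcal L:=\mathcal O_C(\sigma(S))$ and $A:=A_{\mathcal L}$.

For $m\ge0$, let $H_m\subset C^m$ be the complement of all the diagonals, and set
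$$W_m:=H_m\times J.$$
Then $W_m/S$ is an integral family. A $T$-point of $H_m$ is a list $Q=(Q_1,\dots,Q_m)$ of disjoint sections of $C\times T/T$. Write $Q$ also for their union, and $\mathcal M_Q$ for its ideal. Since $Q$ is $T$-flat, $\mathcal M_Q$ is torsion-free rank-1 of degree $-m$, and its formation commutes with base change. Moreover,
$$\mathcal M_Q=\mathcal M_{Q_1}\otimes\cdots\otimes\mathcal M_{Q_m},\tag{2.4.1}$$
because locally at most one factor differs from the unit ideal. Define
$$\zeta_m\colon W_m\to\bar J\quad\text{by}\quad\zeta_m(Q,\mathcal N):=\mathcal M_Q\otimes\mathcal L^{\otimes m}\otimes\mathcal N.$$

**Lemma (2.5).** *In the setting of (2.4), each $\zeta_m$ is smooth. If the curves have only ordinary nodes and cusps, then the images of the $\zeta_m$ cover $\bar J$.*

**Proof.** Let $T$ be a local Artinian $S$-scheme, and $\mathcal F$ a sheaf representing a $T$-point of $\bar J$. Suppose given $Q\in H_m(T)$ such that $\mathcal F$ is invertible off $Q$, and an isomorphism $u\colon\mathcal F|V\to\mathcal M_Q|V$ on an open neighborhood $V$ of $Q$. Use $u$ to glue $\mathcal O_V$ to the restriction of $\mathcal F$ to the complement of $Q$. The result is an invertible sheaf $\mathcal K$ with $\mathcal F\cong\mathcal M_Q\otimes\mathcal K$. Hence
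$$w(u):=(Q,\ \mathcal K\otimes\mathcal L^{\otimes-m})$$
is a $T$-point of $W_m$ over $\mathcal F$. Every $T$-point $(Q,\mathcal N)$ over $\mathcal F$ arises in this way with $V$ affine: trivialize $\mathcal L^{\otimes m}\otimes\mathcal N$ near $Q$.

For smoothness, apply the infinitesimal criterion [8, 17.5.4]. Let $k$ be the residue field of $T$, and let $T'\subset T$ be defined by an ideal $\mathfrak a\cong k$. Take a $T'$-point $w(u')$ over the restriction of $\mathcal F$, with $V$ affine. View $u'$ as a map $\mathcal F|V\to\mathcal O_V/\mathfrak a\mathcal O_V$. The obstruction to lifting it to a map $u\colon\mathcal F|V\to\mathcal O_V$ lies in
$$\operatorname{Ext}^1_V(\mathcal F,\mathfrak a\mathcal O_V)=\operatorname{Ext}^1_{V_k}(\mathcal F_k,\mathcal O_{V_k}),$$
where the equality holds by flatness. This group vanishes, as $V_k$ is an affine Gorenstein curve and $\mathcal F_k$ is torsion-free. So $u$ exists.

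Since $u$ is injective on the closed fiber, it is injective and its cokernel $\mathcal O_Z$ is $T$-flat. The closed fiber of $Z$ consists of $m$ reduced $k$-points. Hence $Z$ is a union of $m$ disjoint sections, which extend the given sections over $T'$. Off $Z$, the sheaf $\mathcal F$ is flat with invertible fiber, so it is invertible. Thus $w(u)$ is defined, and it lifts $w(u')$.

For the second assertion, take $T=\operatorname{Spec}k$ with $k$ algebraically closed. Let $Q_1,\dots,Q_m$ be the points where $\mathcal F$ is not invertible; we may assume $m>0$. Let $B$ be the semilocal ring of $C_k$ at these points, and $\tilde B$ its normalization. Each $Q_i$ is a node or a cusp, so $\tilde B/B$ has length 1 at $Q_i$.

Let $M$ be a fractional ideal of $B$ that is free at no $Q_i$. Since $k$ is infinite, some $a\in M$ lies outside $\mathfrak nM\tilde B$ for each of the finitely many maximal ideals $\mathfrak n$ of $\tilde B$. Then $M\tilde B=a\tilde B$, and so
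$$B\subset a^{-1}M\subset\tilde B.$$
The first inclusion is strict at each $Q_i$; whence $M\cong\tilde B$. This conclusion applies both to $\mathcal F$ and to $\mathcal M_Q$. So there is an isomorphism $u$ between them near $Q$, and $\mathcal F=\zeta_m(w(u))$. ∎

The next result is [7, Thm. (2.6)]. It is not needed for the main theorem, but it too has a short proof.

**Theorem (2.6).** *For arbitrary double points, $\alpha$ extends uniquely to a map $\bar U\to\bar J$.*

**Proof.** An extension is unique, and forming $\bar U$ commutes with flat base change. So, by descent, we may work in the setting of (2.4).

As in [7], note that translations act trivially on $U$. Indeed, let $\tau$ be translation by a $T$-point $\mathcal N$ of $J$. Then $\tau A=A_{\mathcal L\otimes\mathcal N}$, and so $\alpha\tau^*=\alpha$. Since $J\times U$ is schematically dense in $J\times\bar U$, the translation map $J\times\bar U\to\operatorname{Pic}^=_{\bar J/S}$ is therefore just the projection to $\bar U$.

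Let $\mathcal P$ be a universal sheaf on $\bar J\times\bar U$. By the above, its pullbacks under the multiplication and the projection $\bar J\times J\to\bar J$ differ by an invertible factor. Pull back further along $A$. On $C\times J\times\bar U$, we find that $(\zeta_1\times1)^*\mathcal P$ and the pullback of $\mathcal G:=(A\times1)^*\mathcal P$ differ by an invertible factor.

The former sheaf is torsion-free rank-1 over $\bar U$, by Lemma (2.5) and (2.1)(a). Hence so is $\mathcal G$, by the converse in (2.1)(a). Its degree is 0 over $U$, so over $\bar U$. Thus $\mathcal G$ defines the extension. ∎

## 3. Symmetry

**(3.1)** *Three identities.* Work in the setting of (2.4). Given a sheaf $\mathcal G$ on a product $X\times Y$ and points $x\in X(T)$ and $y\in Y(T)$, write
$$\mathcal G[x,y]:=(x,y)^*\mathcal G.$$
This is a sheaf on $T$. Pullback commutes with tensor product, so the substitutions below require no flatness.

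Let $\mathcal I$ be a universal sheaf on $C\times\bar J$. It is invertible on $C_0\times\bar J$, so we may normalize it to be trivial along $\sigma\times\bar J$. If a sheaf on $C\times T$ represents $y\in\bar J(T)$ and is trivial along $\sigma\times T$, then it is isomorphic to $(1\times y)^*\mathcal I$. Indeed, the two differ by an invertible sheaf from $T$, and restricting to $\sigma\times T$ shows that this sheaf is trivial.

In particular, on $C\times C$,
$$(1\times A)^*\mathcal I\cong\mathcal X\otimes p_1^*\mathcal L\otimes p_2^*\mathcal L\otimes(\sigma^*\mathcal L)^{-1},$$
where the last factor is pulled back from $S$. For the right side represents $A$, and it is trivial along $\sigma\times C$, where $\mathcal X$ restricts to $\mathcal L^{-1}$. But the right side is unchanged when the two copies of $C$ are switched. Hence, for all $P,P'\in C(T)$,
$$\mathcal I[P,A(P')]\cong\mathcal I[P',A(P)].\tag{3.1.1}$$

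Next, let $w=(Q,N)$ be a $T$-point of $W_m$. The sheaf
$$\Bigl(\bigotimes_i(1\times A(Q_i))^*\mathcal I\Bigr)\otimes(1\times N)^*\mathcal I$$
represents $\zeta_m(w)$ by (2.4.1), and it is trivial along $\sigma\times T$. Hence, for all $P\in C(T)$,
$$\mathcal I[P,\zeta_m(w)]\cong\Bigl(\bigotimes_i\mathcal I[P,A(Q_i)]\Bigr)\otimes\mathcal I[P,N].\tag{3.1.2}$$
The last factor is invertible, as $N\in J(T)$.

Finally, let $\mathcal B$ be an invertible sheaf on $\bar J\times J$ that represents $\beta$. Since $\alpha\beta=1$, the sheaves $(A\times1)^*\mathcal B$ and $\mathcal I|(C\times J)$ differ by an invertible sheaf from $J$. Absorb it into $\mathcal B$. Then, for all $P\in C(T)$ and $N\in J(T)$,
$$\mathcal B[A(P),N]\cong\mathcal I[P,N].\tag{3.1.3}$$

**Lemma (3.2).** *In the setting of (3.1), assume that the curves have only ordinary nodes and cusps. Let $y$, $Q_i$, and $N$ be the projections of $\bar J\times W_m$ to $\bar J$, to the $i$th copy of $C$, and to $J$. Set*
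$$\mathcal T_m:=\mathcal I[Q_1,y]\otimes\cdots\otimes\mathcal I[Q_m,y]\otimes\mathcal B[y,N].$$
*Then*

1. *$(A\times1)^*\mathcal T_m\cong(1\times\zeta_m)^*\mathcal I$ on $C\times W_m$;*
2. *$\mathcal T_m$ is torsion-free rank-1 on $\bar J\times W_m/W_m$.*

**Proof.** For (1), let $P$ and $w=(Q,N)$ be the projections of $C\times W_m$. By (3.1.1) and (3.1.3), and then by (3.1.2),
$$\mathcal T_m[A(P),w]\cong\Bigl(\bigotimes_i\mathcal I[P,A(Q_i)]\Bigr)\otimes\mathcal I[P,N]\cong\mathcal I[P,\zeta_m(w)].$$

For (2), fix $n\ge0$. Let $v=(P_1,\dots,P_n,N')$ and $w=(Q_1,\dots,Q_m,N)$ be the projections of $W_n\times W_m$. Write $\approx$ for isomorphism up to an invertible factor. Applying (3.1.2), then (3.1.1), then (3.1.2) again, we get
$$\begin{aligned}
\mathcal T_m[\zeta_n(v),w]\approx\bigotimes_i\mathcal I[Q_i,\zeta_n(v)]
&\approx\bigotimes_{i,j}\mathcal I[Q_i,A(P_j)]\\
&\cong\bigotimes_{i,j}\mathcal I[P_j,A(Q_i)]\approx\bigotimes_j\mathcal I[P_j,\zeta_m(w)].
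\end{aligned}$$

Set $\mathcal F:=(1\times\zeta_m)^*\mathcal I$, which is torsion-free rank-1 on $C\times W_m/W_m$. The last sheaf in the display is the pullback of $\mathcal F^{\boxtimes n}$ under the flat map
$$W_n\times W_m\to C^n\times W_m.$$
So it is torsion-free rank-1 over $W_m$, by (2.1)(b) and (a). Hence so is the first sheaf in the display, which is $(\zeta_n\times1)^*\mathcal T_m$.

By Lemma (2.5), the maps $\zeta_n\times1$ are flat, and as $n$ varies, their images cover $\bar J\times W_m$. Thus (2) follows from (2.1)(a). ∎

## 4. Isomorphism

**Theorem (4.1)** (Esteves–Kleiman). *Let $S$ be a locally Noetherian scheme, and $C/S$ a flat projective family of geometrically integral curves. Suppose that every singularity of every geometric fiber is an ordinary node or cusp. Then the autoduality isomorphism $\alpha\colon\operatorname{Pic}^0_{\bar J/S}\to J$ has a unique extension*
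$$\operatorname{Pic}^-_{\bar J/S}\to\bar J,$$
*and this extension is an isomorphism.*

**Proof.** Uniqueness was noted in (2.3). For the rest, it is enough to extend $\beta$ to a closed embedding
$$\bar\beta\colon\bar J\to\operatorname{Pic}^=_{\bar J/S}.$$
Indeed, $J$ is schematically dense in $\bar J$, so the image of $\bar\beta$ is then the schematic closure $\bar U$ of $\beta(J)=U$. The inverse of $\bar\beta\colon\bar J\to\bar U$ is the required isomorphism.

By (2.2), $\beta$ has at most one extension to $\bar J$, and the same holds after any base change. So an extension found over an étale covering of $S$ descends to $S$, as does the property of being a closed embedding. Hence we may work in the setting of (2.4).

Set $W:=\coprod_mW_m$. By Lemma (2.5), the $\zeta_m$ form a smooth surjection $\zeta\colon W\to\bar J$. The $\mathcal T_m$ form a sheaf $\mathcal T$ on $\bar J\times W$, and by Lemma (3.2)(2), it defines a map
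$$\gamma\colon W\to\operatorname{Pic}^=_{\bar J/S}.$$

First, we show that $\gamma=\beta\zeta$ on $\zeta^{-1}J$. The invertible sheaf $\mathcal I|(C_0\times\bar J)$ defines a map $C_0\to\operatorname{Pic}_{\bar J/S}$. This map carries $\sigma$ to 0, and the fibers of $C_0/S$ are connected; so it factors through the open subgroup $U$. Now, on $\zeta^{-1}J$, each ideal $\mathcal M_{Q_i}$ is invertible, so each $Q_i$ lies in $C_0$. There, consequently, every factor of $\mathcal T_m$ defines a point of $U$, and so $\gamma$ maps $\zeta^{-1}J$ into $U$. Lemma (3.2)(1) now says that $\alpha\gamma=\zeta$ on $\zeta^{-1}J$, as desired.

Next, we descend $\gamma$. Its two pullbacks to $W\times_{\bar J}W$ agree over $J$, by the preceding paragraph. The preimage of $J$ is schematically dense, since $W\times_{\bar J}W$ is flat over $\bar J$. As $\operatorname{Pic}^=_{\bar J/S}$ is separated, the two pullbacks are equal. Hence $\gamma=\bar\beta\zeta$ for a unique map $\bar\beta\colon\bar J\to\operatorname{Pic}^=_{\bar J/S}$. Moreover, $\bar\beta|J=\beta$, because $\zeta$ is faithfully flat.

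Finally, we show that $\bar\beta$ is a monomorphism. Let $y_1,y_2\in\bar J(T)$ have the same image. To prove them equal, we may replace $T$ by a smooth covering, and so assume $y_i=\zeta(w_i)$ with $w_i\in W(T)$. Then $\gamma(w_1)=\gamma(w_2)$. So the two sheaves $(1\times w_i)^*\mathcal T$ differ by an invertible sheaf from $T$. Pull them back along $A\times1$. By Lemma (3.2)(1), we obtain the two sheaves $(1\times y_i)^*\mathcal I$, which therefore also differ by an invertible sheaf from $T$. Thus $y_1=y_2$.

Since $\bar J$ is proper over $S$ and $\operatorname{Pic}^=_{\bar J/S}$ is separated, $\bar\beta$ is proper. A proper monomorphism is a closed embedding [8, 18.12.6], and the theorem follows. ∎
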